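\documentclass[reqno]{amsproc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\title[A direct proof of rigidity]{A direct proof of the rigidity of K\"ahler--Ricci solitons with constant scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53E20; Secondary 53C55, 53C25}
\keywords{K\"ahler--Ricci soliton, constant scalar curvature, holomorphic gradient, splitting theorem}

\begin{abstract}
Hor\'acio, and in the shrinking case also Li, Ou, Wu and Zhou, recently showed that constant scalar curvature forces a complete nonsteady gradient K\"ahler--Ricci soliton to be rigid. Their arguments end with the rigidity theorem of Petersen and Wylie. We give a short proof that needs neither that theorem nor any Bochner identity. The normalized potential is homogeneous under its own gradient flow, which is holomorphic. This determines the pulled-back metrics explicitly and shows that the Hessian of the potential is a parallel projection. The de Rham theorem then gives the splitting.
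\end{abstract}

\maketitle

\section{Introduction and main results}

Let $(M,g)$ be a connected Riemannian manifold, $f$ a smooth function and $\lambda$ a real number. These data form a gradient Ricci soliton when
\begin{equation}\label{soliton}
\Ric+\nabla^2f=\lambda g,
\end{equation}
and a gradient K\"ahler--Ricci soliton when, in addition, $g$ is K\"ahler. We consider the nonsteady case $\lambda\neq0$, which comprises the shrinkers ($\lambda>0$) and the expanders ($\lambda<0$).

The simplest examples are the products $N\times\mathbb R^\ell$ with $\Ric_N=\lambda g_N$ and $f=\frac\lambda2|x|^2+\mathrm{const}$, where $x\in\mathbb R^\ell$. In the terminology of Petersen and Wylie \cite{PW}, a soliton is rigid when it is a quotient $N\times_\Gamma\mathbb R^\ell$ of such a product. Here $\Gamma$ is a group whose action on $N$ is isometric, free and properly discontinuous, and whose action on $\mathbb R^\ell$ is orthogonal. The scalar curvature $R$ of a rigid soliton is constant. A conjecture of Cao asserts the converse for complete shrinkers, and Cheng and Zhou \cite{ChZ} settled it in dimension four.

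For K\"ahler metrics, real dimensions $4$ and $6$ were treated by Fern\'andez-L\'opez and Garc\'ia-R\'io \cite{FG}. The general statement below is due to Hor\'acio \cite{H}. Li, Ou, Wu and Zhou \cite{LOWZ} also proved it for shrinkers, and the five authors give a joint account in \cite{HLOWZ}.

\begin{theorem}\label{kahler}
A complete gradient K\"ahler--Ricci soliton $(M,g,f,\lambda)$ with $\lambda\ne0$ and constant scalar curvature is rigid. If $\dim_{\mathbb C}M=m$, its universal cover is holomorphically isometric to $N\times\mathbb C^{m-k}$ for some $0\le k\le m$, where $N$ is a complete simply connected K\"ahler manifold of complex dimension $k$ with $\Ric_N=\lambda g_N$.
\end{theorem}

The proofs in \cite{H,LOWZ,HLOWZ} follow a common route. They show that $\mathcal L_{\nabla f}\Ric=0$. They then combine the formula for the weighted Laplacian of $R$ with a recursion for the traces of the powers of $\Ric$ to obtain $\Ric^2=\lambda\Ric$. Next they deduce radial flatness, and finally they appeal to the structure theorem for radially flat solitons \cite[Theorem~1.2]{PW}. The last step is a substantial one, since there are irreducible homogeneous K\"ahler manifolds whose Ricci eigenvalues are $0$ and a negative constant \cite{ADM}. For shrinkers one can also use the recent theorem of \cite{LLOQWZ} on totally geodesic focal sets, as noted in \cite{H2}.

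The purpose of this note is to give a simpler proof, which reaches the splitting directly. The only structure theorem it uses is de Rham's. It rests on a criterion in which curvature does not appear.

\begin{theorem}\label{crit}
Let $(M,g,J)$ be a complete connected K\"ahler manifold, and let $u$ be a smooth function such that
\begin{equation}\label{hyp}
\nabla^2u\ \text{is $J$-invariant},\qquad |\nabla u|^2=2u,\qquad \Delta u\ \text{is constant}.
\end{equation}
Then the universal cover of $M$ is holomorphically isometric to a K\"ahler product $N\times\mathbb C^r$, on which $u=\frac12|z|^2$ with $z\in\mathbb C^r$.
\end{theorem}

The proof has two steps. The gradient flow of $u$ multiplies the volume form by a constant, and this forces the Hessian endomorphism $Q$ to be a projection. The tensor $\bar\partial Q$ is then invariant under the flow. Its norm cannot decrease as one flows back to a critical point of $u$, where it is zero, so $Q$ is parallel. Theorem~\ref{kahler} is the case $u=f/\lambda$, for a suitable normalization of $f$.

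Several ingredients have appeared before. The last two conditions in \eqref{hyp} say that $u$ is isoparametric, which is the point of view of \cite{FG}, and reading eigenvalues from a volume density is a familiar device in that theory. For solitons, formula \eqref{linear} below is equivalent to the linearity in time of the associated Ricci flow. This is recorded in \cite[Remark~4.3]{HLOWZ}, but is not used there to prove rigidity. The convergence of orbits to critical points and the derivative of the projection identity occur in the proofs of \cite[Lemmas~4.1 and~5.2]{HLOWZ}. The identification of the Euclidean factor is classical \cite{T}. What we add is the use of \eqref{linear} to find the eigenvalues, and the monotonicity \eqref{monotone}, which takes the place of radial flatness and the Petersen--Wylie theorem.

\section{A splitting criterion}

In this section $(M,g,J)$ and $u$ are as in Theorem~\ref{crit}, and $m=\dim_{\mathbb C}M$. Set
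\[
X=\nabla u,\qquad Q=\nabla X,\qquad h=\nabla^2u=g(Q\,\cdot,\cdot).
\]
Since $\mathcal L_XJ=JQ-QJ=0$, the flow $\varphi_t$ of $X$ is holomorphic. We also regard $Q$ as a Hermitian endomorphism of $T^{1,0}M$, and write $q_1,\dots,q_m$ for its eigenvalues at a point.

\begin{lemma}\label{flow}
The flow $\varphi_t$ exists for all $t\in\mathbb R$, and each orbit converges to a zero of $X$ as $t\to-\infty$. Moreover,
\[
Q^2=Q,\qquad \varphi_t^*Q=Q,\qquad \varphi_t^*g=g(e^{2tQ}\,\cdot,\cdot).
\]
\end{lemma}

\begin{proof}
From $X(u)=|X|^2=2u$ we get
\[
u\circ\varphi_t=e^{2t}u,\qquad |X|\circ\varphi_t=e^t|X|.
\]
An orbit therefore has finite length on any time interval that is bounded above, and its speed tends to zero as $t\to-\infty$. The first assertion follows from completeness.

Being $J$-invariant, $h$ is the complex Hessian $(\partial_k\partial_{\bar l}u)$, which depends only on $u$ and $J$. Hence $\varphi_t^*h=e^{2t}h$. Integrating $\frac{d}{dt}\varphi_t^*g=2\varphi_t^*h$ gives
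\begin{equation}\label{linear}
\varphi_t^*g=g-h+e^{2t}h.
\end{equation}
Since $\operatorname{div}X=\Delta u$ is a constant, say $2\kappa$, the map $\varphi_t$ multiplies the volume form by $e^{2\kappa t}$. With $s=e^{2t}$, equation \eqref{linear} thus yields
\[
\prod_{j=1}^m(1-q_j+sq_j)=s^\kappa\qquad\text{for all }s>0.
\]
The polynomial on the left is therefore a monomial, and so is each of its factors. This means that $q_j\in\{0,1\}$, that is, $Q^2=Q$. Now \eqref{linear} reads $\varphi_t^*g=g(e^{2tQ}\,\cdot,\cdot)$. Pulling back $Q=g^{-1}h$ gives $\varphi_t^*Q=e^{-2tQ}e^{2t}Q=Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
We first show that $Q$ is parallel. Let $B=\bar\partial Q$. In holomorphic coordinates the components $X^j$ of $X^{1,0}$ are holomorphic, and
\begin{equation}\label{coordinates}
Q^j_k=g^{j\bar a}\,\partial_k\partial_{\bar a}u=\partial_kX^j+\Gamma^j_{ki}X^i,
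\qquad
B^j_{k\bar l}=\partial_{\bar l}Q^j_k=(\partial_{\bar l}\Gamma^j_{ki})X^i.
\end{equation}
In particular, $B$ vanishes at the zeros of $X$. The flow preserves $J$ and $Q$, so it preserves $B$.

Fix $p\in M$ and choose holomorphic coordinates in which, at $p$, we have $g_{k\bar l}=\delta_{kl}$, $dg_{k\bar l}=0$ and $Q=\operatorname{diag}(q_1,\dots,q_m)$. At $p$, the first formula in \eqref{coordinates} and the derivative of $Q^2=Q$ give, respectively,
\[
B^j_{k\bar l}=\partial_k\partial_{\bar j}\partial_{\bar l}u=B^l_{k\bar j},
\qquad
(q_j+q_k-1)B^j_{k\bar l}=0 .
\]
Hence $q_j=1-q_k=q_l$ whenever $B^j_{k\bar l}\neq0$. By Lemma~\ref{flow}, the metric $\varphi_t^*g$ is diagonal at $p$, with entries $e^{2tq_j}$. Therefore, for $t\le0$,
\begin{equation}\label{monotone}
\begin{aligned}
|B|_g^2(\varphi_t(p))=|B|^2_{\varphi_t^*g}(p)
&=\sum_{j,k,l}e^{2t(q_j-q_k-q_l)}\,|B^j_{k\bar l}|^2\\
&=\sum_{j,k,l}e^{-2tq_k}\,|B^j_{k\bar l}|^2\ \ge\ |B|_g^2(p).
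\end{aligned}
\end{equation}
As $t\to-\infty$, the point $\varphi_t(p)$ converges to a zero of $X$, so the left side tends to $0$. Thus $B=0$. Since $\nabla_{\bar l}Q=\partial_{\bar l}Q$ and $\nabla_lQ$ is its adjoint, we conclude that $\nabla Q=0$.

Now pass to the universal cover, where the hypotheses still hold. By de Rham's theorem \cite[Ch.~IV, \S6, and Ch.~IX, \S8]{KN}, a complete simply connected K\"ahler manifold is a K\"ahler product along any parallel, orthogonal, $J$-invariant splitting of its tangent bundle. So the cover is $N\times F$, with $TN=\ker Q$ and $TF=\operatorname{im}Q$.

Differentiating $|X|^2=2u$ gives $QX=X$. Hence $u$ is a function on $F$, and $\nabla^2u=g_F$ there. Then $\varphi_t^*g_F=e^{2t}g_F$, so the curvature tensor of $F$ satisfies
\[
|\mathrm{Rm}|(y)=e^{2t}\,|\mathrm{Rm}|(\varphi_t(y))\longrightarrow0
\qquad\text{as }t\to-\infty,
\]
because $\varphi_t(y)$ converges. Thus $F$ is flat, complete and simply connected, so $F=\mathbb C^r$. The equations $\nabla^2u=g_F$ and $|\nabla u|^2=2u$ give $u=\frac12|z|^2$ after a translation.
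\end{proof}

\section{The soliton case}

It remains to check \eqref{hyp} for the potential of the soliton.

\begin{proof}[Proof of Theorem~\ref{kahler}]
The trace and the divergence of \eqref{soliton} are
\[
R+\Delta f=2m\lambda,\qquad \tfrac12\nabla R+\nabla\Delta f+\Ric(\nabla f)=0.
\]
As $R$ is constant, so is $\Delta f$, and $\Ric(\nabla f)=0$. Equation \eqref{soliton} then gives $\nabla|\nabla f|^2=2\lambda\nabla f$. After adding a constant to $f$, we may assume that $|\nabla f|^2=2\lambda f$. The function $u=f/\lambda$ has the $J$-invariant Hessian $g-\Ric/\lambda$, so it satisfies \eqref{hyp} for either sign of $\lambda$.

By Theorem~\ref{crit}, the universal cover is $N\times\mathbb C^r$, with $f=\frac\lambda2|z|^2$. Restricting \eqref{soliton} to $TN$ gives $\Ric_N=\lambda g_N$.

The deck group $\Gamma$ preserves $g$, $J$ and $f$, hence also $\ker Q$ and $\operatorname{im}Q$. Each of its elements is therefore the product of a holomorphic isometry of $N$ and a holomorphic isometry of $\mathbb C^r$ that fixes the origin, that is, a unitary map. The action of $\Gamma$ on $N$ is its action on the invariant submanifold $N\times\{0\}$, so it is free and properly discontinuous. Thus $M=N\times_\Gamma\mathbb C^r$ is rigid.
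\end{proof}

\begin{remark}
A reader willing to quote the results used in \cite{H} may stop at \eqref{linear}. That metric is positive definite for every $t$, so letting $t\to\pm\infty$ gives $0\le h\le g$, or equivalently $0\le\Ric/\lambda\le g$. By \cite[Theorem~1.2 and Proposition~1.3(2)]{PW}, a complete nonsteady gradient soliton with constant scalar curvature that satisfies these bounds is rigid. The part of Section~2 that follows \eqref{linear} makes this citation unnecessary.
\end{remark}

\end{document}
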